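\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
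\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{The embedded Nash problem up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedded Nash problem asks which divisorial valuations give the irreducible components of the contact loci of a subscheme of a smooth complex variety. We solve it up to a bounded error, for all subschemes and in all dimensions: the codimension of the family of arcs of a valuation inside its contact locus differs by a bounded amount from the log discrepancy of the valuation on a minimal dlt model. In particular, all multiples of a valuation give components if and only if it is a dlt valuation. We also show that the components are indexed by the standard monomials of a monomial ideal. It follows that the number of irreducible components of the $m$-th jet scheme of any quasi-projective complex scheme is eventually a quasi-polynomial in $m$, whose degree is the dimension of the dual complex of the minimal dlt model.
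\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
We aim to describe, in terms of birational geometry, the maximal irreducible families of arcs which meet a given subscheme with a given order. Let $X$ be a smooth complex variety and let $Z\subset X$ be a closed subscheme with ideal $\fa$. The contact locus $\Cont^{\ge m}(\fa)$ consists of the arcs along which $\fa$ vanishes to order at least $m$. Its irreducible components correspond to those of the jet scheme $J_{m-1}(Z)$.

\medskip

Questions of this kind go back to Nash \cite{Nash}, who attached a divisorial valuation to each maximal family of arcs through the singular locus of a variety, and asked whether one obtains all essential valuations. This is true for surfaces \cite{FP} and false in general \cite{IK}. De Fernex and Docampo \cite{dFD} proved that one always obtains the exceptional divisors of minimal models.

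Ein, Lazarsfeld and Musta\c{t}\u{a} showed that each component of a contact locus also comes from a divisorial valuation, and they asked which valuations occur \cite[Remark~2.8]{ELM}. This is the \emph{embedded Nash problem}. The components of minimal codimension can be read off from the numerical data of a log resolution \cite{ELM}; the difficulty lies in the other ones. The problem has been solved for toric ideals \cite{Ishii}, hyperplane arrangements \cite{BT}, plane branches \cite{BBLBP}, ambient surfaces \cite{Bod} and semihomogeneous singularities \cite{LH}. Components of jet schemes have likewise been computed in special cases, for instance in \cite{Mou11,Mou14,Doc}.

The strongest general result known to us is due to Budur, de la Bodega, de Lorenzo Poza, Fern\'andez de Bobadilla and Pe\l ka \cite{BBLBP}. For a reduced divisor $Z$, they prove
\[
\{\text{dlt valuations}\}\subset\{\text{contact valuations}\}\subset\{\text{essential valuations}\}.
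\]
These sets differ already for plane branches. In the present paper, we prove a converse to the first inclusion which holds up to a bounded error, for arbitrary $Z$. We also show that the contact valuations of all orders are determined by finitely many data. As far as we know, neither statement was available in general, and it was not known whether the number of components depends on $m$ in any regular way.

\subsection{The notions of contact valuation and dlt valuation}
Throughout, $X$ is a smooth quasi-projective complex variety of dimension $n$, and $\emptyset\ne Z\subsetneq X$. By a \emph{valuation} we mean $v=q\ord_E$, where $q\ge1$ is an integer and $E$ is a prime divisor on a smooth model $Y$ over $X$ with $\ord_E(\fa)>0$. Its log discrepancy is $A(v):=q(1+\ord_EK_{Y/X})$. Let $C(v)$ be the closure of the set of arcs on $X$ which lift to arcs on $Y$ having order $q$ along $E$. This is an irreducible set of codimension $A(v)$ in the arc space.

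\begin{defn}[Contact valuations]
The \emph{defect} of $v$ is
\[
\delta(v):=\max_T\,\bigl(A(v)-\codim T\bigr),
\]
where $T$ runs over the irreducible components of $\Cont^{\ge v(\fa)}(\fa)$ which contain $C(v)$. We call $v$ a \emph{contact valuation} if $\delta(v)=0$, i.e., if $C(v)$ is itself such a component.
\end{defn}

One obtains the same notion using the locus $\Cont^m(\fa)$ of arcs of order exactly $m$, since that locus is open in $\Cont^{\ge m}(\fa)$. Note that we distinguish between $v$ and its multiples. In the terminology of \cite{BBLBP}, $q\ord_E$ is a contact valuation if $\ord_E$ is a contact $m$-valuation for $m=q\ord_E(\fa)$.

\begin{defn}[Dlt valuations]\label{defn:dlt}
Let $W$ be the normalized blow-up of $\fa$; if $Z$ is a divisor, then $W=X$. A \emph{minimal dlt model} of $(X,\fa)$ is a normal $\QQ$-factorial variety $M$, projective and birational over $W$ and isomorphic to $X$ over $X\setminus Z$, with the following property. If $\fa\cO_M=\cO_M(-D)$ and $\Delta:=D_{\mathrm{red}}$, then $(M,\Delta)$ is dlt and $K_M+\Delta$ is nef over $W$.

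We write $a(v)\ge0$ for the log discrepancy of $v$ with respect to $(M,\Delta)$, so that $a(qv)=q\,a(v)$. We call $v$ a \emph{dlt valuation} if $a(v)=0$.
\end{defn}

Such a model exists (see Subsection~\ref{sec:mmp}), and we fix one. For a reduced divisor $Z$, we recover the multiples of the dlt valuations of \cite{BBLBP}.

\subsection{Description of the main results}
The first result is a counterpart, inside contact loci, of the formula $\codim C(v)=A(v)$.

\begin{thm}[Defect and log discrepancy; see Subsection~\ref{sec:main}]\label{thm:main}
There is a constant $c$, depending only on $X$ and $\fa$, such that every valuation $v$ satisfies
\[
a(v)-c\le\delta(v)\le a(v).
\]
\end{thm}

\begin{cor}[Characterization of dlt valuations]\label{cor:char}
If $v$ is a dlt valuation, then all multiples of $v$ are contact valuations. Otherwise, there is an integer $q_0$ with $0\le q_0\le c/a(v)$ such that $qv$ is a contact valuation exactly for $1\le q\le q_0$.
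\end{cor}

The upper bound in Theorem~\ref{thm:main} is a short refinement of the first inclusion of \cite{BBLBP}; the lower bound is the main point. The error term cannot be omitted (Example~\ref{ex:monomial}).

The second result organizes the contact valuations of all orders. On a suitable log resolution with divisors $E_i$, $i\in I$, they are monomial valuations $v_\nu$ with $\nu\in\NN^I$.

\begin{thm}[Monomial structure; see Theorems~\ref{thm:down} and~\ref{thm:growth}]
There is a monomial ideal $\fn_0\subset\CC[x_i:i\in I]$ such that the contact valuations are exactly the $v_\nu$ with $\nu\ne0$ and $x^\nu\notin\fn_0$. If the resolution dominates $M$, then the radical of $\fn_0$ is the Stanley--Reisner ideal of the complex formed by the dlt divisors among the $E_i$.
\end{thm}

\begin{thm}[Components of jet schemes; see Theorem~\ref{thm:growth}]
For large $m$, the number of irreducible components of $J_m(Z)$ is a quasi-polynomial in $m$. Its degree is the dimension of the dual complex of $\Delta$.
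\end{thm}

We obtain two further consequences.
\begin{itemize}
\item For any variety $Z$, irreducibility of all jet schemes can be tested on an explicit finite number of them (Corollary~\ref{cor:irred}).
\item Let $Z$ be a hypersurface with rational singularities. It is asked in \cite[Section~1]{BBLBP} whether there is any order among the contact valuations centered in the singular locus. We show that they form a finite set together with finitely many half-lines, and that the number of components is eventually constant (Corollary~\ref{cor:rational}).
\end{itemize}

\begin{remark}
We do not obtain a formula for $c$ or for the generators of $\fn_0$. So we do not decide, in general, which valuations with $0<a(v)\le c$ are contact valuations.
\end{remark}

Two ideas are involved. The first is to let two jets collide and to use semicontinuity of fiber dimensions; this gives the monomial ideal. The second concerns a divisor which is contracted by the minimal model program. We find a curve in it which moves while one of its points stays fixed. Such a family must degenerate, and we turn the resulting pole into a deformation of the generic arc of a multiple of that divisor.

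Section~\ref{sec:prelim} fixes notation and proves the upper bound. Collisions are treated in Section~\ref{sec:collide}, the moving curves in Section~\ref{sec:bend}, and the deformation of arcs in Section~\ref{sec:wedge}. Section~\ref{sec:appl} contains the applications and some questions.

\section{Contact loci and minimal models}\label{sec:prelim}

\subsection{Notation and terminology for arcs}\label{sec:arcs}
We write $J_l(X)$ for the scheme of $l$-jets and $J_\infty(X)$ for the scheme of arcs. A cylinder is the preimage in $J_\infty(X)$ of a constructible subset of some $J_l(X)$. Its components and its codimension can be computed at any sufficiently high finite level.

By a \emph{resolution} we mean a projective log resolution $\pi\colon Y\to X$ of $\fa$ which is an isomorphism over $X\setminus Z$ and such that all non-empty intersections of the components $E_i$ ($i\in I$) of $\pi^{-1}(Z)$ are connected. The last condition can be achieved by blowing up strata. We put
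\[
\Delta_Y:=\textstyle\sum_iE_i,\qquad N_i:=\ord_{E_i}(\fa),\qquad A_i:=A(\ord_{E_i}).
\]
For $\nu\in\NN^I$, write $N\cdot\nu:=\sum_iN_i\nu_i$ and $A\cdot\nu:=\sum_iA_i\nu_i$, and let $e_i$ be the standard basis vectors. Set $E_\nu:=\bigcap_{\nu_i>0}E_i$. If $E_\nu\ne\emptyset$, let $\Cont^\nu(E)$ be the set of arcs on $Y$ having order $\nu_i$ along each $E_i$, and let $C_\nu$ be the closure of its image in $J_\infty(X)$. For $\nu\neq0$, let $v_\nu$ be the monomial valuation along $E_\nu$ with weights $\nu$.

We use the following facts from \cite[Theorem~A and Sections 1--2]{ELM}.
\begin{enumerate}
\item The $C_\nu$ are distinct irreducible closed cylinders of codimension $A\cdot\nu$. For $\nu\ne0$, one has $C_\nu=C(v_\nu)$ and $v_\nu(\fa)=N\cdot\nu$.
\item Each component of $\Cont^{\ge m}(\fa)$ is of the form $C_\nu$.
\item For a non-zero ideal $\fb$, the minimal order of $\fb$ along the arcs in $C(v)$ is $v(\fb)$. In particular, $C(v)\subset C(w)$ implies $w(\fb)\le v(\fb)$.
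\end{enumerate}
Moreover, one sees in local coordinates on $Y$ that
\begin{equation}\label{eq:trivial}
C_\nu\subsetneq C_{\nu-e_i}\qquad\text{if }\nu_i>0.
\end{equation}

\subsection{Minimal dlt models}\label{sec:mmp}
We use the terminology of \cite{KM}. On a resolution $Y$, the divisor $D_Y:=\sum_iN_iE_i$ is trivial over $W$. So a $(K_Y+\Delta_Y)$-minimal model program over $W$ is also one for the klt pair $(Y,\Delta_Y-\epsilon D_Y)$, for small $\epsilon>0$. Since $Y\to W$ is birational, the program with scaling terminates \cite[Corollary~1.4.2]{BCHM}, and its result is a minimal dlt model. For the same reason, the base point free theorem \cite[Theorem~3.24]{KM} shows that $K_M+\Delta$ is semiample over $W$.

If $\mu\colon Y\to M$ is a resolution dominating $M$, then
\begin{equation}\label{eq:crepant}
K_Y+\Delta_Y=\mu^*(K_M+\Delta)+\textstyle\sum_ia_iE_i,\qquad a_i:=a(\ord_{E_i}),
\end{equation}
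and hence $a(v_\nu)=\sum_ia_i\nu_i$. The sum in \eqref{eq:crepant} is effective and $\mu$-exceptional. This gives:

\begin{lem}[Vanishing of pluricanonical forms]\label{lem:vanish}
Let $Y$ dominate $M$, and let $Y_0\subset Y$ be the preimage of an open subset of $W$. If $a_i>0$, then for every $k\ge1$, every section of $k(K_Y+\Delta_Y)$ over $Y_0$ vanishes along $E_i\cap Y_0$.\qed
\end{lem}

The next lemma expresses the difference between $a$ and $A$ in terms of ideals on $X$.

\begin{lem}[An auxiliary ideal]\label{lem:aux}
There are integers $k,l\ge1$ and an ideal $\fb\subset\cO_X$ with zero set in $Z$ such that for all $v$,
\[
a(v)=A(v)+\frac{v(\fb)-l\,v(\fa)}{k},
\]
and such that $M$ is also a minimal dlt model of $(X,\fa\fb)$.
\end{lem}

\begin{proof}
The divisor $\Lambda:=K_{M/X}+\Delta$ is supported on $\Delta$, and $a(v)=A(v)-v(\Lambda)$. Choose $k$ such that $k\Lambda$ is Cartier and generated over $W$. The divisor $-D$ is the pull-back of a divisor on $W$ which is ample over $X$. So for large $l$, the divisor $k\Lambda-lD$ is generated over $X$ and has negative coefficients. Let $\fb$ be the direct image of $\cO_M(k\Lambda-lD)$. Then $\fb\cO_M=\cO_M(k\Lambda-lD)$, so $v(\fb)=l\,v(\fa)-k\,v(\Lambda)$, which gives the formula.

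The morphism $M\to W$ factors through the normalized blow-up of $\fa\fb$, and $K_M+\Delta$ is nef over that blow-up since it is nef over $W$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
For every $v$, we have $\delta(v)\le a(v)$.
\end{prop}

\begin{proof}
Let $C(w)$ be a component of $\Cont^{\ge v(\fa)}(\fa)$ containing $C(v)$. Then $w(\fa)=v(\fa)$ and $w(\fb)\le v(\fb)$. By Lemma~\ref{lem:aux}, $A(v)-A(w)\le a(v)-a(w)\le a(v)$.
\end{proof}

\section{Collisions of jets}\label{sec:collide}

In this section, $Y$ is any resolution. We show that being a component is preserved when the multi-index decreases.

\subsection{Splitting a contact into two}
The family used below is the two-point case of the multijets of Beilinson and Drinfeld \cite[Section~3.4]{BD}. A related inequality for the total dimensions of jet schemes appears in \cite[Lemma~3.2]{Yuen}. What we need is a statement about individual components.

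Let $\fa_1,\dots,\fa_r$ be ideals with zero sets in $Z$ which become invertible on $Y$. For $p\in\NN^r$, put $T_p:=\bigcap_j\Cont^{\ge p_j}(\fa_j)$.

\begin{prop}[Collision]\label{prop:collide}
Let $\nu=\nu'+\nu''$ with $E_\nu\ne\emptyset$, and suppose that $C_{\nu'}\subset T_{p'}$ and $C_{\nu''}\subset T_{p''}$. If $C_\nu$ is a component of $T_{p'+p''}$, then $C_{\nu'}$ is a component of $T_{p'}$.
\end{prop}

\begin{proof}
Choose $l$ larger than all $\nu_i$ and all $p'_j+p''_j$, and so large that all cylinders in the statement come from $J_{l-1}(X)$. We use the same names for their images in jet schemes.

\medskip

Step 1: A family of jet schemes.

Let $\Aff^1=\Spec\CC[s]$ and $\mathcal D:=\Spec\CC[s,t]/\bigl(t^l(t-s)^l\bigr)$, which is finite and free over $\Aff^1$. For a quasi-projective variety $V$, let
\[
\mathcal J(V):=\Hom_{\Aff^1}(\mathcal D,V\times\Aff^1).
\]
This is a scheme of finite type over $\Aff^1$. Its fiber over $0$ is $J_{2l-1}(V)$, and its other fibers are $J_{l-1}(V)\times J_{l-1}(V)$. By the infinitesimal criterion, $\mathcal J$ preserves \'etale morphisms.

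Let $\mathcal T\subset\mathcal J(X)$ be the closed subscheme of those maps for which the pull-back of each $\fa_j$ vanishes modulo $t^{p'_j}(t-s)^{p''_j}$. Its fiber over $0$ is $T_{p'+p''}$, and its other fibers are $T_{p'}\times T_{p''}$.

\medskip

Step 2: A local section of $\mathcal T$.

Let $\gamma$ be a general $(2l-1)$-jet in $\Cont^\nu(E)$, so that $\pi(\gamma)$ lies on no component of $T_{p'+p''}$ other than $C_\nu$. Choose \'etale coordinates $y_1,\dots,y_n$ on a neighborhood $Y_1$ of $\gamma(0)$ such that the $E_i$ meeting $Y_1$ are those with $\nu_i>0$, and such that they are given by $y_i=0$. Set $\nu_i=\nu_i'=\nu_i''=0$ for the other coordinates. Write $y_i(\gamma)=t^{\nu_i}u_i(t)$, where $u_i$ is a polynomial with $u_i(0)\ne0$ if $\nu_i>0$. Then
\[
s\longmapsto\bigl(t^{\nu_i'}(t-s)^{\nu_i''}u_i(t)\bigr)_{i\le n}
\]
is a section of $\mathcal J(\Aff^n)$. Over an \'etale neighborhood of $s=0$, it lifts to a section of $\mathcal J(Y_1)$ through $\gamma$. For general $s$, the value of the lift is a pair of jets in $\Cont^{\nu'}(E)\times\Cont^{\nu''}(E)$. Composing with $\pi$, we obtain a section of $\mathcal T$ with value $\pi(\gamma)$ at $0$ and with general value $(\gamma',\gamma'')\in C_{\nu'}\times C_{\nu''}$.

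\medskip

Step 3: Comparing dimensions.

The local dimension of the fibers of $\mathcal T\to\Aff^1$ is upper semicontinuous on $\mathcal T$. Hence
\[
2ln-A\cdot\nu\;\ge\;\dim_{\gamma'}T_{p'}+\dim_{\gamma''}T_{p''}\;\ge\;\dim_{\gamma'}T_{p'}+ln-A\cdot\nu''.
\]
So $\dim_{\gamma'}T_{p'}\le ln-A\cdot\nu'=\dim C_{\nu'}$. Since $\gamma'\in C_{\nu'}\subset T_{p'}$, the proposition follows.
\end{proof}

\subsection{Monomial ideals}
A component of $\Cont^{\ge m}(\fa)$ may have generic order larger than $m$, so we keep track of the excess $r$.

\begin{defn}
For $r\ge0$, let $\cN_r\subset\NN^I$ consist of $0$ and of those $\nu$ for which $E_\nu\ne\emptyset$, $N\cdot\nu>r$ and $C_\nu$ is a component of $\Cont^{\ge N\cdot\nu-r}(\fa)$.
\end{defn}

Thus the contact valuations are the $v_\nu$ with $\nu\in\cN_0\setminus\{0\}$.

\begin{thm}[Monomial structure]\label{thm:down}
If $\nu\in\cN_r$ and $0\le\nu'\le\nu$ coordinatewise, then $\nu'\in\cN_r$. In other words, $\cN_r$ is the set of exponents of the monomials outside some monomial ideal $\fn_r\subset\CC[x_i:i\in I]$. Moreover, $\cN_r\subset\cN_0$, and $\cN_r=\{0\}$ for $r\ge\max_iN_i$.
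\end{thm}

\begin{proof}
If $\nu\in\cN_r$ and $\nu_i>0$, then $r<N_i$ by \eqref{eq:trivial}. This proves the last claim, and it shows that $N\cdot\nu'>r$ whenever $0\ne\nu'\le\nu$. Now apply Proposition~\ref{prop:collide} to the single ideal $\fa$, with $p'=N\cdot\nu'-r$ and $p''=N\cdot(\nu-\nu')$. The inclusion $\cN_r\subset\cN_0$ is clear.
\end{proof}

\begin{cor}[Rationality]\label{cor:rat}
The series $\sum_{m\ge1}\sum_T y^mz^{\codim T}$, where $T$ runs over the components of $\Cont^{\ge m}(\fa)$, is a rational function with denominator dividing $\prod_i(1-y^{N_i}z^{A_i})$. The number of these components is eventually a quasi-polynomial in $m$, with period dividing the least common multiple of the $N_i$.
\end{cor}

\begin{proof}
Give $x_i$ the bidegree $(N_i,A_i)$, and let $H_r(y,z)$ be the Hilbert series of $\CC[x]/\fn_r$. Our series is the finite sum $\sum_ry^{-r}(H_r-1)$. Now use the Hilbert--Serre theorem.
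\end{proof}

\section{Bending curves}\label{sec:bend}

This section is independent of arcs. The ground field $k$ is any field isomorphic to $\CC$. The algebraic closure of a finitely generated extension of $k$ is again such a field, so we may pass to geometric generic fibers.

\subsection{Bendable varieties}

\begin{defn}[Bendable]\label{defn:bend}
A variety $U$ over $k$ is \emph{bendable} if there are an algebraically closed field $\kk\supset k$, smooth connected affine curves $\Gamma$ and $B$ over $\kk$, a point $P\in\Gamma(\kk)$ and a morphism $g\colon\Gamma\times B\to U_\kk$ such that:
\begin{enumerate}
\item $g$ maps $\{P\}\times B$ to a single point $x\in U(\kk)$, which lies over the generic point of $U$;
\item the maps $g(\cdot,b)$, for $b\in B(\kk)$, are not all equal.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:inherit}
Let $U_1$ be a bendable variety over $k_1\supset k$. Suppose that $U_1\to U_{k_1}$ is a morphism which is an immersion on a dense open set, and that $U_1\to U$ is dominant. Then $U$ is bendable, as one sees by composing. This applies to birational morphisms and to geometric generic fibers.
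\end{remark}

\begin{defn}[Log negative]
A variety $U$ is \emph{log negative} if $U=F^\flat\setminus\Theta$, where
\begin{enumerate}
\item $F$ is a normal projective variety of dimension $d\ge1$, and $F^\flat\subset F$ is a smooth open subset whose complement has codimension at least $2$;
\item $\Theta$ is a reduced simple normal crossings (snc) divisor on $F^\flat$;
\item $(K_F+\overline\Theta)\cdot H^{d-1}<0$ for some ample divisor $H$ on $F$.
\end{enumerate}
\end{defn}

\begin{prop}[Existence of bending curves]\label{prop:bend}
Every log negative variety is bendable.
\end{prop}

This is in the spirit of the free curves of higher genus of Jovinelly, Lehmann and Riedl \cite{JLR}. Lemma~\ref{lem:frob} below follows their method of applying Frobenius and then lifting to characteristic zero. Stronger statements, producing rational curves, have recently been announced in \cite{CT,Xu}; we do not use them.

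\subsection{Proof of the existence of bending curves}

\begin{lem}[The ample case]\label{lem:frob}
Let $\Theta=\sum_i\Theta_i$ be a reduced snc divisor on a smooth quasi-projective variety $V$, and put $\mathcal E:=T_V(-\log\Theta)$. Let $h\colon\bar\Gamma\to V$ be a morphism from a smooth projective curve such that $h(\bar\Gamma)\not\subset\Theta$ and $h^*\mathcal E$ is ample. Then $U:=V\setminus\Theta$ is bendable.
\end{lem}

\begin{proof}
Put $Q_i:=h^*\Theta_i$, and choose distinct points $P,P'$ outside all $Q_i$. Spread these data out over a finitely generated subring $R\subset k$, in such a way that $\bar\Gamma$ and $V$ are smooth over $R$, $\Theta$ is a relative snc divisor, the $Q_i$ are relative Cartier divisors disjoint from the disjoint sections $P$ and $P'$, and $h^*\mathcal E$ is ample on each fiber.

Let $\kappa$ be the residue field of a closed point of $\Spec R$. Let $q$ be a power of $\#\kappa$, and let $h_q$ be the composite of $h_\kappa$ with the $q$-th power Frobenius of $\bar\Gamma_\kappa$. Then $h_q^*\Theta_i=qQ_i$. On a curve, any fixed twist of a sufficiently high Frobenius pull-back of an ample bundle is globally generated \cite[Proposition~7.3]{Har66}. Hence, for large $q$,
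\begin{equation}\label{eq:h1}
H^1\bigl(\bar\Gamma_\kappa,h_q^*\mathcal E(-P-P')\bigr)=0.
\end{equation}

Let $\cH\subset\Hom_R(\bar\Gamma,V)$ be the locally closed subscheme of those maps which pull back each $\Theta_i$ to the Cartier divisor $qQ_i$. It contains $h_q$. Locally, choose \'etale coordinates $y_i$ on $V$ in which $\Theta_i=\{y_i=0\}$, and equations $b_i$ of $qQ_i$. A map in $\cH$ pulls back such a $y_i$ to $b_iu_i$, for a unique unit $u_i$. To lift the map to a small extension means to lift the $u_i$ and the remaining coordinates. So lifts exist locally, and they form a torsor under the pull-back of $\mathcal E$, tensored with the ideal of the extension. By \eqref{eq:h1}, $H^1(h_q^*\mathcal E)=0$, so $\cH$ is smooth over $R$ at $h_q$.

It follows that $\cH_k$ has a smooth point at which the vanishing \eqref{eq:h1} still holds. At that point, the evaluation map $\cH_k\to U\times U$ at $(P,P')$ has surjective differential, so it is dominant. Let $\kk$ be the algebraic closure of $k(U)$, and let $x\in U(\kk)$ be the tautological point. The maps in $\cH_\kk$ which send $P$ to $x$ contain a curve on which evaluation at $P'$ is not constant. Take for $B$ an affine open subset of its normalization, and for $\Gamma$ an affine open subset of $\bar\Gamma_\kk$ which contains $P,P'$ and avoids the $Q_i$.
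\end{proof}

If the logarithmic tangent sheaf is unstable, we lower the dimension using the following result, in which $\mu_\alpha$ denotes the slope with respect to $\alpha$.

\begin{thm}[Campana--P\u{a}un {\cite[Theorem~1.4]{CP}}]\label{thm:CP}
Let $\Theta$ be a reduced snc divisor on a smooth projective variety $V$, and let $\alpha$ be a movable curve class. Let $\cF\subset T_V(-\log\Theta)$ be a non-zero saturated subsheaf with
\[
\mu_{\alpha,\min}(\cF)>0\quad\text{and}\quad\mu_{\alpha,\min}(\cF)>\tfrac12\,\mu_{\alpha,\max}\bigl(T_V(-\log\Theta)/\cF\bigr).
\]
Then the saturation of $\cF$ in $T_V$ is a foliation with algebraic leaves, and the restriction of $K_V+\Theta$ to the closure of a general leaf is not pseudo-effective.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:bend}]
We use induction on $d$. Let $\mathcal E$ be the reflexive extension of $T_{F^\flat}(-\log\Theta)$ to $F$. It has positive slope with respect to $H$.

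\medskip

Case 1: $\mathcal E$ is semistable. (This includes $d=1$.)

A general complete intersection curve of high degree lies in $F^\flat$ and is not contained in $\Theta$. The restriction of $\mathcal E$ to it is semistable \cite[Theorem~1.2]{Fle} of positive degree, hence ample \cite[Theorem~2.4]{Har71}. So Lemma~\ref{lem:frob} applies.

\medskip

Case 2: $\mathcal E$ is not semistable.

Let $\cF\subset\mathcal E$ be the maximal destabilizing subsheaf; its rank lies strictly between $0$ and $d$. Let $\rho\colon V\to F$ be any projective resolution of singularities such that $\Theta_V:=\rho^{-1}(F\setminus U)$ is an snc divisor, and put $\alpha:=(\rho^*H)^{d-1}$. This class vanishes on the exceptional divisors. Therefore $\cF$ induces the maximal destabilizing subsheaf of $T_V(-\log\Theta_V)$ with respect to $\alpha$, and Theorem~\ref{thm:CP} applies to it. In particular, the leaves are algebraic.

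Choose $V$ such that the closures of the general leaves are the fibers of a morphism, and apply Theorem~\ref{thm:CP} to this $V$. We find that the geometric generic fiber $(G,\Theta_G)$ is an snc pair with $0<\dim G<d$, and that $K_G+\Theta_G$ is not pseudo-effective. By Remark~\ref{rem:inherit}, it suffices to show that $G\setminus\Theta_G$ is bendable.

Choose an effective ample $\QQ$-divisor $L$ such that $K_G+\Theta_G+L$ is not pseudo-effective. The divisor $\Theta_G+L$ is $\QQ$-linearly equivalent to a klt boundary. By \cite[Corollary~1.3.3]{BCHM}, there is a birational contraction $G\dashrightarrow G'$ and a Mori fiber space structure on $G'$ for $K_G+\Theta_G+L$. Let $F_1$ be its geometric generic fiber, and let $F_1^\flat\subset F_1$ lie over the locus where $G'\dashrightarrow G$ is an open immersion. Then $F_1\setminus F_1^\flat$ has codimension at least $2$, and $\Theta_G$ induces an snc divisor $\Theta_1$ on $F_1^\flat$. Since the transform of $L$ is effective, $F_1^\flat\setminus\Theta_1$ is log negative. It has dimension less than $d$, so it is bendable by induction. We conclude by Remark~\ref{rem:inherit}.
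\end{proof}

\section{Deforming the arcs of a contracted divisor}\label{sec:wedge}

We return to $X$ and $\fa$. We first state the key result and deduce Theorem~\ref{thm:main} from it. Its proof occupies the two subsections after that.

\subsection{The lower bound}\label{sec:main}

\begin{thm}[Absorption]\label{thm:absorb}
Let $E$ be a prime divisor over $X$ with $\ord_E(\fa)>0$ and $a(\ord_E)>0$. Then there is a $q\ge1$ such that $q\ord_E$ is not a contact valuation.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, only the lower bound remains. Let $\fb$ be as in Lemma~\ref{lem:aux}, and let $Y$ be a resolution dominating $M$. We apply Theorem~\ref{thm:absorb} to the ideal $\fa\fb$, which has the same minimal dlt model. For each $i$ with $a_i>0$, we obtain a $q_i$ such that $q_i\ord_{E_i}$ is not a contact valuation of $\fa\fb$. By Theorem~\ref{thm:down}, every contact valuation $w=v_\nu$ of $\fa\fb$ satisfies $\nu_i<q_i$ for these $i$. Hence
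\[
a(w)\le c:=\sum_{a_i>0}q_ia_i.
\]

Now let $v$ be arbitrary, and let $C(w)$ be a component of $\Cont^{\ge v(\fa\fb)}(\fa\fb)$ containing $C(v)$. We have $w(\fa)\le v(\fa)$, $w(\fb)\le v(\fb)$ and $w(\fa\fb)\ge v(\fa\fb)$, so all three are equalities. In particular, $w$ is a contact valuation of $\fa\fb$, and $C(w)\subset\Cont^{\ge v(\fa)}(\fa)$. Using Lemma~\ref{lem:aux}, we get
\[
\delta(v)\ge A(v)-A(w)=a(v)-a(w)\ge a(v)-c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Apply Theorem~\ref{thm:main} to the multiples of $v$, and apply Theorem~\ref{thm:down} to a resolution on which the divisor of $v$ appears.
\end{proof}

\subsection{A bendable model of the divisor}
Fix $E$ as in Theorem~\ref{thm:absorb}, and a resolution $Y$ which dominates $M$ and contains $E$. Let $X_0\subset X$ be an affine open set meeting the center of $E$. Choose generators $f=f_1,f_2,\dots$ of $\fa$ on $X_0$ with $\ord_E(f)=\ord_E(\fa)$, and put $R:=\cO(X_0)[f_2/f,f_3/f,\dots]$.

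\begin{lem}[A bendable model]\label{lem:model}
There is a smooth variety $V$ with a dominant, generically finite morphism to $\Spec R$, and there is a function $\tau\in\cO(V)$ with $\tau^e=f$ for some $e\ge1$, such that:
\begin{enumerate}
\item $S:=\operatorname{div}(\tau)$ is a smooth prime divisor, and $\ord_S$ restricts to a positive multiple of $\ord_E$ on $\CC(X)$;
\item $S$ is bendable, via a map $g\colon\Gamma\times B\to S_\kk$ with $g^*R\subset\kk$.
\end{enumerate}
\end{lem}

\begin{proof}
Step 1: Semistable reduction.

The normalization of $\Spec R$ is an affine open subset of $W$. Remove from it the fibers of $f$ over the non-zero critical values, call the result $W_0$, and let $Y_0\subset Y$ be its preimage. Then $Y_0$ meets $E$. The function $f$ on $Y_0$ is smooth away from its zero locus, which is $\Delta_Y\cap Y_0$.

By semistable reduction \cite[Chapter~II]{KKMS}, there is a smooth variety $\widetilde Y$, projective and birational over a component of the normalized cover $\tau^e=f$ of $Y_0$, which is isomorphic to that component over $\tau\ne0$, and on which $\widetilde\Delta:=\operatorname{div}(\tau)$ is reduced and snc. The extension $\CC(\widetilde Y)/\CC(X)$ is Galois; let $G$ be its group. Let $\widetilde W$ be the normalization of $W_0$ in $\CC(\widetilde Y)$, and let $\widetilde E$ be a component of $\widetilde\Delta$ lying over $E$.

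Since $\widetilde\Delta$ is principal, we can run a $(K_{\widetilde Y}+\widetilde\Delta)$-minimal model program over the affine variety $\widetilde W$, as in Subsection~\ref{sec:mmp}. It ends with a model on which the log canonical divisor is semiample.

\medskip

Step 2: This program contracts $\widetilde E$.

Otherwise, for some $k\ge1$, the space $\Omega:=H^0(\widetilde Y,k(K_{\widetilde Y}+\widetilde\Delta))$ contains a form which does not vanish along $\widetilde E$. As a space of rational pluricanonical forms, $\Omega$ is unchanged by passing to a higher log resolution of $\tau$ with the reduced divisor. So it is $G$-invariant, and a general $\omega\in\Omega$ vanishes along none of the conjugates of $\widetilde E$.

The product $\prod_{\sigma\in G}\sigma^*\omega$ is the pull-back of a rational pluricanonical form $\eta$ on $Y_0$. Our cover is \'etale outside $\Delta_Y$. Along the components of $\Delta_Y$, it multiplies the orders of logarithmic pluricanonical forms by the ramification index. Hence $\eta$ is a section of $k\cdot\#G\cdot(K_Y+\Delta_Y)$ over $Y_0$ which does not vanish along $E$. This contradicts Lemma~\ref{lem:vanish}.

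\medskip

Step 3: The fibers of the contraction.

Let $\psi\colon Y'\to Y''$ be the step of the program which contracts the transform $E'$ of $\widetilde E$. On $Y'$, put $\Delta':=\operatorname{div}(\tau)$. The pair $(Y',\Delta')$ is $\QQ$-factorial and dlt, and $-(K_{Y'}+\Delta')$ is $\psi$-ample. By \cite[Theorem~4.16]{Kol}, $E'$ is normal, and the pair is snc at the generic points of the intersections of $E'$ with the other components of $\Delta'$. Away from these other components, $E'$ is a Cartier divisor, so $Y'$ is smooth at the smooth points of $E'$. Thus the non-snc locus of the pair meets $E'$ in codimension at least $2$ in $E'$.

Let $V$ be obtained from $Y'$ by removing the other components of $\Delta'$ and the singular locus of $E'$. It is smooth and satisfies (1), with $S=E'\cap V$.

Let $F$ be a component of the geometric generic fiber of $E'\to\psi(E')$. Let $F^\flat\subset F$ be the part lying over the snc locus, and let $\Theta$ be the divisor cut out on $F^\flat$ by $\Delta'-E'$. By adjunction, $K_{F^\flat}+\Theta$ is the restriction of $K_{Y'}+\Delta'$. Hence $F^\flat\setminus\Theta$ is log negative, and therefore bendable by Proposition~\ref{prop:bend}. It lies over $S$, so $S$ is bendable by Remark~\ref{rem:inherit}. Finally, the elements of $R$ are constant on $F$, since $\psi$ is a morphism over $\widetilde W$.
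\end{proof}

\subsection{Proof of absorption}
We keep the notation of Lemma~\ref{lem:model}, and we let $P$ and $x\in S(\kk)$ be as in Definition~\ref{defn:bend}. The plan is to construct a one-parameter family of arcs which starts at the generic point of some $C(q\ord_E)$, and along which the order of $\fa$ does not drop, while the order of some function $h$ does.

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Step 1: A function with a pole.

For $0\ne h\in\cO(X_0)$, write $h=\tau^{\ord_S(h)}\tilde h$ with $\tilde h\in\cO(V)$. Put
\[
\phi(h):=g^*(\tilde h|_S)\in\cO(\Gamma)\otimes_\kk\cO(B).
\]
We claim that $\phi(h)\notin\cO(\Gamma)$ for some $h$.

Since $x$ lies over the generic point of $S$, the map $g$ induces an embedding $\CC(S)\to\kk(\Gamma\times B)$. Each non-zero element of $\CC(E)$ is the restriction of a quotient $h_1/h_2=\tilde h_1/\tilde h_2$, where $h_1,h_2\in\cO(X_0)$ have the same order along $S$. So if the claim fails, then $\CC(E)$ is mapped into $\kk(\Gamma)$. The same then holds for its finite extension $\CC(S)$, since $\kk(\Gamma)$ is algebraically closed in $\kk(\Gamma\times B)$. This contradicts Definition~\ref{defn:bend}(2).

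Fix such an $h$, and put $o:=\ord_S(h)$. Some coordinate of $\phi(h)$ in a $\kk$-basis of $\cO(\Gamma)$ is a non-constant function on $B$, so it has a pole at a point of the smooth compactification of $B$. Let $u$ be a uniformizer at that point, and let $z$ be a uniformizer of $\Gamma$ at $P$. Expanding gives an embedding
\[
\cO(\Gamma)\otimes_\kk\cO(B)\subset\mathcal L:=\kk[[z,u]][1/u],
\]
and we have $\ord_u\phi(h)<0$.

\medskip

Step 2: Thickening the family.

Let $y_1,\dots,y_n$ be \'etale coordinates on $Y$ at the generic point of $E$, with $E=\{y_1=0\}$. Then $\tau,y_2,\dots,y_n$ are \'etale coordinates on $V$ at the generic point of $S$. So there is an arc $\xi\colon\Spec\kk[[\tau]]\to V$ through $x$, given by $\tau\mapsto\tau$ and $y_i\mapsto y_i(x)$ for $i\ge2$. The order of a function along $\xi$ is its order along $S$.

Fix an integer $k>\max\{e,o\}$. The morphism $\tau\colon V\to\Aff^1$ is smooth along $S$, and $\Gamma\times B$ is affine. Hence $g$ extends to a morphism
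\[
\Phi\colon\Gamma\times B\times\Spec\kk[\tau]/(\tau^k)\longrightarrow V
\]
over $\Aff^1$. We can arrange that its restriction to $\{P\}\times B$ is $\xi$ modulo $\tau^k$. Indeed, at each order in $\tau$, the necessary correction is a section of $g^*T_S$ over $\{P\}\times B$, and such a section extends to $\Gamma\times B$.

We obtain a homomorphism $\Phi^*\colon\cO(V)\to\mathcal L[\tau]/(\tau^k)$. For $w\in R$, the constant term in $\tau$ of $\Phi^*w$ lies in $\kk$, by Lemma~\ref{lem:model}(2). The ring $R$ is finitely generated. So for a sufficiently large integer $b$, and with $\sigma:=\tau/u^b$, the subring
\[
\mathcal A:=\kk[[z,u]][\sigma]/(\sigma^k)\subset\mathcal L[\tau]/(\tau^k)
\]
contains $\Phi^*R$ and $u^b\Phi^*\tilde h$.

\medskip

Step 3: A family of arcs.

Choose $l\ge b$ so large that, with $p:=l+b$, we have
\[
ep\le kl\qquad\text{and}\qquad op+b\le kl.
\]
Sending $\sigma$ to $u^l$ defines a homomorphism $\mathcal A\to\kk[[z,u]]/(u^{kl})$, which sends $\tau$ to $u^p$. Composing with $\Phi^*$ gives a map $\cO(X_0)\to\kk[[z,u]]/(u^{kl})$.

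Let $\gamma\colon\cO(X_0)\to\kk[[u]]$ be the arc obtained from $\xi$ by substituting $\tau=u^p$. These two maps agree modulo $(z,u^{kl})$, so together they define a map to $\kk[[z,u]]/(zu^{kl})$. Since $X_0$ is smooth, it lifts to
\[
\alpha\colon\cO(X_0)\longrightarrow\kk[[z,u]],\qquad\alpha|_{z=0}=\gamma.
\]
The valuation defined by $\gamma$ is the restriction of $p\ord_S$. It is of the form $v=q\ord_E$, and it satisfies $v(\fa)=ep$ and $v(h)=op$.

We claim that
\begin{equation}\label{eq:orders}
\alpha(\fa)\subset(u^{v(\fa)})\qquad\text{and}\qquad\ord_u\alpha(h)<v(h).
\end{equation}
The first statement holds because $\fa\subset\tau^eR$ and $ep\le kl$. For the second, note that in $\mathcal A$ we have
\[
u^b\Phi^*h=\tau^o\cdot u^b\Phi^*\tilde h\qquad\text{and}\qquad u^b\Phi^*\tilde h\equiv u^b\phi(h)\pmod{\sigma\mathcal A}.
\]
Hence, for some $\theta\in\kk[[z,u]]$,
\[
u^b\alpha(h)\equiv u^{op}\bigl(u^b\phi(h)+u^l\theta\bigr)\pmod{u^{kl}}.
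\]
Since $\ord_u(u^b\phi(h))<b\le l$, the right hand side has order $op+b+\ord_u\phi(h)$, which is less than $kl$. So $\ord_u\alpha(h)=op+\ord_u\phi(h)<op$.

\medskip

Step 4: Making the special arc generic.

The arc $\gamma$ lies in $C(v)$, but it is not its generic point. We correct this by deforming the coefficient field. Let $b_{ij}$ be indeterminates ($1\le i\le n$, $j\ge1$), and put $\kk_1:=\kk(b_{ij}:i\ge2)$ and $\kk_2:=\kk_1(b_{1j}:j\ge1)$.

The elements $y_2(x),\dots,y_n(x)$ of $\kk$ are algebraically independent over $\CC$, and field extensions in characteristic zero are formally smooth. So there is a $\CC$-algebra homomorphism $\lambda\colon\kk\to\kk_1[[t]]$ which is the inclusion modulo $t$ and satisfies
\[
\lambda(y_i(x))=y_i(x)+\sum_{j\ge1}b_{ij}t^j\qquad(i\ge2).
\]
Extend it continuously to $\lambda\colon\kk[[z,u]]\to\kk_2[[z,t]]$ by $z\mapsto z$ and $u\mapsto\sum_{j\ge1}b_{1j}t^j$. Then $\ord_t\lambda(\theta)=\ord_u\theta$ for all $\theta$. So \eqref{eq:orders} also holds for $\lambda\circ\alpha$, with $t$ in place of $u$.

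Consider the lift to $Y$ of the special arc $\lambda\circ\gamma$. We have $y_1(\gamma)=c_0u^q+\cdots$ with $c_0\in\kk^\times$. After applying $\lambda$, the coefficient of $t^q$ is $c_0b_{11}^q$. For $j\ge2$, the coefficient of $t^{q+j-1}$ is $qc_0b_{11}^{q-1}b_{1j}$ plus an element of $\kk_1[b_{11},\dots,b_{1,j-1}]$. Therefore the coefficients of the series $y_1/t^q,y_2,\dots,y_n$ along this arc are algebraically independent over $\CC$. This means that it is the generic arc of order $q$ along $E$. So $\lambda\circ\gamma$ is the generic point of $C(v)$.

\medskip

Step 5: Conclusion.

We view $\lambda\circ\alpha$ as a morphism $\Spec\kk_2[[z]]\to J_\infty(X)$. It sends the closed point to the generic point of $C(v)$. By \eqref{eq:orders}, it sends the generic point to a point of $\Cont^{\ge v(\fa)}(\fa)$ along which $h$ has order less than $v(h)$, and which therefore lies outside $C(v)$. Thus $C(v)$ is not a component of $\Cont^{\ge v(\fa)}(\fa)$.
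\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{Jet schemes}
Let $d+1$ be the largest number of components of $\Delta$ passing through one point, so that $d$ is the dimension of the dual complex of $\Delta$.

\begin{thm}[Growth of the number of components]\label{thm:growth}
Let $Y$ be a resolution dominating $M$. Then $x^\nu\notin\sqrt{\fn_0}$ if and only if $E_\nu\ne\emptyset$ and $a_i=0$ for all $i$ with $\nu_i>0$.

The number of irreducible components of $J_m(Z)$ is eventually a quasi-polynomial in $m$ of degree $d$. In particular, it is bounded if and only if $(M,\Delta)$ is plt.
\end{thm}

\begin{proof}
The first statement is Corollary~\ref{cor:char}, together with $a(v_\nu)=\sum_ia_i\nu_i$. So the Krull dimension of $\CC[x]/\fn_0$ is the largest number of divisors $E_i$ with $a_i=0$ having a common point.

To compute this number for one resolution, start with a log resolution of $(M,\Delta)$ which is an isomorphism over the snc locus \cite[Theorem~10.45]{Kol}. There, the divisors with $a_i=0$ are the transforms of the components of $\Delta$. Every non-empty intersection of such components meets the snc locus \cite[Theorem~4.16]{Kol}, so the number is $d+1$. Blowing up strata to make the intersections connected only subdivides the complex of these divisors, and does not change the number.

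For this resolution, grade $\CC[x]/\fn_0$ by $\deg x_i=N_i$. Its Hilbert function $\chi$ is eventually a quasi-polynomial of degree $d$. By Theorem~\ref{thm:down}, the number of components of $J_{m-1}(Z)$ lies between $\chi(m)$ and $\sum_{0\le r<\max N_i}\chi(m+r)$. Now apply Corollary~\ref{cor:rat}. Finally, the dlt pair $(M,\Delta)$ is plt if and only if $d=0$.
\end{proof}

For a locally complete intersection variety, Musta\c{t}\u{a} \cite{Mus} proved that all jet schemes are irreducible if and only if the singularities are rational; a finite test in that case is given in \cite[Corollary~5.3.4]{CMI}. The following test needs no assumption on the singularities.

\begin{cor}[Irreducibility of all jet schemes]\label{cor:irred}
Let $Z$ be a variety, and let $Y$ be any resolution. If $J_m(Z)$ is irreducible for all $m<\max_iN_i$, then it is irreducible for all $m$.
\end{cor}

\begin{proof}
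Let $E_0$ be the divisor obtained by blowing up the generic point of $Z$. It appears on $Y$, and $C_{me_0}$ is the component of $\Cont^{\ge m}(\fa)$ coming from the smooth locus of $Z$. Suppose that for some $m$ there is another component $C_\nu$. By \eqref{eq:trivial}, $\nu_i>0$ for some $i\ne0$. Theorem~\ref{thm:down} gives $e_i\in\cN_0$. So $C_{e_i}$ and $C_{N_ie_0}$ are two components of $\Cont^{\ge N_i}(\fa)$, and $J_{N_i-1}(Z)$ is reducible.
\end{proof}

\subsection{Arcs with prescribed center}
Let $\Sigma\subset Z$ be a non-empty closed subset with ideal $\mathfrak s$. Choose a resolution $Y$ dominating $M$ on which $\mathfrak s$ becomes invertible. Let $\cN^\Sigma$ be the set of those $\nu$ for which $C_\nu$ is a component of
\[
\Cont^{\ge N\cdot\nu}(\fa)\cap\Cont^{\ge1}(\mathfrak s).
\]
The components of the locus of arcs of order $m$ centered in $\Sigma$ correspond to the $\nu\in\cN^\Sigma$ with $N\cdot\nu=m$.

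\begin{prop}[Prescribed center]\label{prop:sigma}
\begin{enumerate}
\item If $\nu\in\cN^\Sigma$, and $\nu'\le\nu$ has the same support as $\nu$, then $\nu'\in\cN^\Sigma$.
\item The function $\nu\mapsto a(v_\nu)$ is bounded on $\cN^\Sigma$.
\item The number of $\nu\in\cN^\Sigma$ with $N\cdot\nu=m$ is eventually a quasi-polynomial in $m$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:collide} to the two ideals $\fa$ and $\mathfrak s$. Note that whether $C_\nu$ is centered in $\Sigma$ depends only on the support of $\nu$.

For (1), take $p'=(N\cdot\nu',1)$ and $p''=(N\cdot\nu'',0)$. Then (3) follows as in Corollary~\ref{cor:rat}, treating each support separately.

For (2), take $\nu'':=\sum_{\nu_i>0}e_i$, $p'=(N\cdot\nu',0)$ and $p''=(N\cdot\nu'',1)$. We obtain $\nu'\in\cN_0$, so $a(v_\nu)\le c+\sum_ia_i$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[Rational hypersurface singularities]\label{cor:rational}
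Let $Z$ be a reduced hypersurface with rational singularities. Then $\cN^\Sigma$ is the union of a finite set and of finitely many half-lines $\nu+\NN e_j$, where $E_j$ is the strict transform of a component of $Z$. The number of irreducible components of the scheme of $m$-jets of $Z$ centered in $\Sigma$ is constant for large $m$.
\end{cor}

For rational double points of surfaces, the last statement is due to Mourtada \cite{Mou14}.

\begin{proof}
By inversion of adjunction \cite[Theorem~5.50]{KM}, $(X,Z)$ is plt. So we can take $M=X$, and $a_i>0$ for all exceptional $E_i$. By Proposition~\ref{prop:sigma}(2), the exceptional coordinates of $\nu\in\cN^\Sigma$ are bounded. The strict transforms are disjoint, so at most one other coordinate $\nu_j$ is non-zero. By Proposition~\ref{prop:sigma}(1), once $j$ and the exceptional coordinates are fixed, the possible positive values of $\nu_j$ form an initial segment. This proves the first claim.

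Since $N_j=1$, each half-line contributes exactly one $\nu$ with $N\cdot\nu=m$ for each large $m$. Finally, let $m$ be large, and let $C_\nu$ be a component of $\Cont^{\ge m}(\fa)\cap\Cont^{\ge1}(\mathfrak s)$. Then $\nu\in\cN^\Sigma$ and $N\cdot\nu\ge m$, so $\nu_j\ge2$ for some such $j$. By \eqref{eq:trivial}, this forces $N\cdot\nu=m$.
\end{proof}

\subsection{The error term}

\begin{example}\label{ex:monomial}
Let $X=\Aff^2$ and $\fa=(x^r,y^{r+1})$ with $r\ge1$. The weighted blow-up with weights $(r+1,r)$ is a minimal dlt model. Let $v$ be $q$ times the order at the origin. Then $v(\fa)=rq$, $A(v)=2q$ and $a(v)=q/(r+1)$. The contact locus $\Cont^{\ge rq}(\fa)$ is irreducible, given by $\ord x\ge q$ and $\ord y\ge\lceil rq/(r+1)\rceil$. Hence
\[
\delta(v)=\lfloor q/(r+1)\rfloor.
\]
So the first $r$ multiples of the order at the origin are contact valuations, although none of them is a dlt valuation. In particular, one cannot take $c=0$ in Theorem~\ref{thm:main}, and $q_0$ in Corollary~\ref{cor:char} cannot be bounded in terms of the dimension.
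\end{example}

\subsection{Some open questions}
What is left of the embedded Nash problem for a given $Z$ is to find finitely many monomials.

\begin{question}
Can the degrees of the generators of $\fn_0$ be bounded in terms of the numerical data of a resolution? Can the constant $c$ be chosen to depend only on $\dim X$?
\end{question}

The classical Nash problem concerns the case where $X$ is singular, $Z$ is its singular locus and $m=1$. Our dimension counts use that $X$ is smooth.

\begin{question}
Do Corollary~\ref{cor:char} and Theorem~\ref{thm:down} remain true if $X$ is only assumed to be smooth outside $Z$?
\end{question}

\end{document}
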